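# A short proof of coherence for proof-net categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Došen and Petrić proved that an arrow of the free proof-net category, with or without mix, is determined by its type and its graph. We prove both theorems by one short argument, using no coherence result other than Mac Lane's. An arrow is encoded by an order in which to build the connectives of its target. Any two admissible orders are connected by adjacent transpositions, and composing with a generator changes a suitable order only locally.

## 1. Introduction

Let $\mathbf{PN}^\neg$ be the free proof-net category on a set of letters, and let $\mathbf{MPN}^\neg$ be the free one with mix. Each arrow $f$ has a graph $Gf$, which pairs off the occurrences of letters in its source and target. Definitions are in §2.

**Theorem** (Došen–Petrić [1]). *In $\mathbf{PN}^\neg$ and in $\mathbf{MPN}^\neg$, parallel arrows with the same graph are equal. That is, the functor $G$ to the category $Br$ of Brauer diagrams is faithful.*

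**Previous proofs.** The proof in [1] starts from the coherence theorems for the negation-free categories $\mathbf{DS}$ and $\mathbf{MDS}$ of [2, Chapters 7–8]. These rest on a Gentzen system, cut elimination and invertibility lemmas. It then needs factorization, permutation, confrontation and purification lemmas, explicit De Morgan isomorphisms, and further arguments for mix. I know of no simpler published proof of this theorem.

Related theorems describe free star-autonomous categories by proof nets [4, 5, 6]. Heijltjes and Straßburger [7] treat the unit-free case for a different axiomatization. To deduce the Theorem from any of these, one must also compare the presentations. A recent self-contained proof [8] covers unit-free linearly distributive categories without symmetry or negation.

**What is new.** The contribution is the proof, which works directly from the axioms of [1]. It simplifies the original in three ways.

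1. A monotonicity observation (Lemma 3) shows that the order of building a formula is irrelevant, with or without mix. No splitting lemma, correctness criterion or sequentialization theorem is needed.
2. Only arrows whose source is in conjunctive normal form are normalized, one generator at a time. There is no Gentzen system and no induction on cut formulas. Coherence for $\mathbf{DS}$ and $\mathbf{MDS}$ is not used.
3. This special case itself proves the triangle identities for compound formulas (Lemma 6). The general case then follows from uniqueness of duals.

**Borrowed ideas.** The steps of §3 are a form of Danos's contraction of proof nets [10]; see also [4]. Lemmas 1 and 2 are versions of the polycategory laws of [9]. That sequentializations of a net differ by permutations of rules is classical; compare [11, 12]. Natural families stand in for a missing unit in [7, 13]. Passing to negation on letters only, and moving $\Delta$ and $\Sigma$ out of their contexts, come from [1]. Lemma 7 is the usual uniqueness argument for adjoints.

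## 2. Definitions

We treat both variants together. In the variant without mix, ignore every mention of $m$. Juxtaposition denotes composition.

### Net categories

A *net category* has two bifunctors $\wedge,\vee$. Each has a natural associativity isomorphism $b$ and a natural involutive symmetry $c$, satisfying the pentagon and hexagon equations. There are no units.

Mac Lane's theorem [3] says that, for one such bifunctor, all formal composites of $b^{\pm1}$ and $c$ between two bracketed orderings of distinct variables are equal. It extends to expressions in both bifunctors, level by level, because rearrangements at different levels commute by naturality. We suppress these canonical isomorphisms. In doing so we always keep different occurrences of the same object distinct.

A net category also has a natural transformation
$$d_{A,B,C}:A\wedge(B\vee C)\to(A\wedge B)\vee C,$$
which we say *pulls out* $C$. Its symmetric variants are also written $d$. The axioms are:

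- **(D1)** $d_{A\wedge B,C,D}=d_{A,B\wedge C,D}\,(1\wedge d_{B,C,D})$.
- **(D2)** $d_{A,B,C\vee D}=(d_{A,B,C}\vee1)\,d_{A,B\vee C,D}$.
- **(D3)** $d\,(d\wedge1)=d\,(1\wedge d):A\wedge(B\vee C)\wedge D\to(A\wedge B)\vee(C\wedge D)$.
- **(D4)** $(1\vee d)\,d=(d\vee1)\,d:(U\vee A)\wedge(B\vee V)\to U\vee(A\wedge B)\vee V$.

Write $t'$ for the arrow in (D3) and $t$ for the arrow in (D4). We allow $U$ or $V$ to be absent. Then $t$ is $d$, or the identity if both are absent.

A *mix* is a natural transformation $m_{A,B}:A\wedge B\to A\vee B$ that commutes with the symmetries and satisfies:

- **(M1)** $m_{A\wedge B,C}=d\,(1\wedge m_{B,C})$.
- **(M2)** $m_{A,B\vee C}=(m_{A,B}\vee1)\,d$.

It is then associative:
$$m_{A\vee B,C}(m\wedge1)=(m\vee1)\,m_{A\wedge B,C}=(m\vee1)\,d\,(1\wedge m)=m_{A,B\vee C}(1\wedge m).$$

### Dualities

A *point* of an object $L$ is a family $\eta_X:X\to X\wedge L$, natural in $X$, such that
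$$1_Y\wedge\eta_X=\eta_{Y\wedge X},\qquad 1_Y\vee\eta_X=d\,\eta_{Y\vee X}.\tag{P}$$
A *copoint* of $N$ is a natural family $\varepsilon_X:N\vee X\to X$ such that
$$1_Y\vee\varepsilon_X=\varepsilon_{Y\vee X},\qquad 1_Y\wedge\varepsilon_X=\varepsilon_{Y\wedge X}\,d.\tag{C}$$
An arrow $h:L\to L'$ gives a point $h\cdot\eta$ of $L'$, with components $(1\wedge h)\eta_X$. Dually, $k:N'\to N$ gives a copoint $\varepsilon\cdot k$.

A copoint $\varepsilon$ of $P\wedge Q$ and a point $\theta$ of $Q\vee V$ have a *zigzag*
$$z_P(\varepsilon,\theta):\ P\xrightarrow{\theta_P}P\wedge(Q\vee V)\xrightarrow{d}(P\wedge Q)\vee V\xrightarrow{\varepsilon_V}V.$$
A *duality* between $P$ and $Q$ is a point $\eta$ of $Q\vee P$ and a copoint $\varepsilon$ of $P\wedge Q$ with $z_P(\varepsilon,\eta)=1_P$ and $z_Q(\varepsilon,\eta)=1_Q$. The notion is symmetric in $P$ and $Q$.

We need three identities. Points $\eta$ of $L$ and $\theta$ of $M$ commute, by naturality and (P):
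$$\theta_{X\wedge L}\,\eta_X=(\eta_X\wedge1_M)\,\theta_X=\eta_{X\wedge M}\,\theta_X.\tag{1}$$
For $\varepsilon,\theta$ as in a zigzag, (P), (C) and $t=(1_U\vee d)\,d$ give
$$\varepsilon_{U\vee V}\;t\;\theta_{U\vee P}=1_U\vee z_P(\varepsilon,\theta).\tag{2}$$
For $f:V\to V'$, naturality gives
$$z_P(\varepsilon,(1\vee f)\cdot\theta)=f\,z_P(\varepsilon,\theta).\tag{3}$$

### The free categories

The objects of $\mathbf{PN}^\neg$ are the formulas built from letters with $\neg,\wedge,\vee$. Its arrows are freely generated by the structure of a net category and, for each formula $A$, a duality $(\Delta^A,\Sigma^A)$ between $A$ and $\neg A$. This is the presentation of [1, §§2–3], with canonical isomorphisms suppressed. Adding a mix gives $\mathbf{MPN}^\neg$. From now on $\mathbf{PN}^\neg$ denotes either variant.

The graphs of $1,b^{\pm1},c,d,m$ join corresponding occurrences of letters. The graphs of $\Delta^A_X$ and $\Sigma^A_X$ do so on $X$, and pair each occurrence in $A$ with its copy in $\neg A$. The operations $\wedge,\vee$ juxtapose graphs. Composition follows paths and discards loops. Both sides of each axiom have the same graph, so $G$ is a functor. A graph only joins occurrences of the same letter.

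Define $\mathbf{PN}$ in the same way, but with formulas built by $\wedge,\vee$ from the *literals* $p,\neg p$, and with dualities only for letters $p$. By this presentation, choosing a duality for each letter in any net category (with mix, in that variant) determines a structure-preserving functor from $\mathbf{PN}$ to it.

In particular there is a functor $\mathbf{PN}\to\mathbf{PN}^\neg$ that is the inclusion on objects and preserves graphs. Call the arrows in its image *atomic*. They are closed under composition, $\wedge$ and $\vee$.

## 3. Building a formula one connective at a time

A *state* is a nonempty conjunction of *blocks*, each a nonempty disjunction of objects called *entries*. The division into blocks and entries is part of the data. Their order and bracketing are immaterial.

For $\xi\in\{\wedge,\vee\}$, a *$\xi$-step* takes two entries $A,B$, unites their blocks, and replaces the two entries by the single entry $A\,\xi\,B$. Its arrow is the identity on the other blocks and is otherwise as follows.

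| | different blocks $U\vee A$ and $B\vee V$ | same block |
|---|---|---|
| $\wedge$-step | $t$ | not allowed |
| $\vee$-step | $m_{U\vee A,B\vee V}$ (allowed only with mix) | identity |

These arrows are natural in every entry.

**Lemma 1 (unused entries).** *Let $s:S\to T$ be a composite of steps. Let $U$ be an entry that they do not use and that is not alone in its block of $S$. Deleting $U$ gives a composite of steps $s^-:S^-\to T^-$, and*
$$\pi_T\,s=(s^-\vee1_U)\,\pi_S,$$
*where $\pi$ is the arrow $d$ pulling out $U$, or the identity if the state has one block.*

*Proof.* It suffices to treat one step. If it does not unite the block of $U$ with another, use naturality of $d$. Otherwise write $S=R\wedge D\wedge(C\vee U)$, where the step unites the blocks $D$ and $C\vee U$.

If $R$ is absent, the claim is $s=(s^-\vee1)\,d$. For a $\vee$-step this is (M2). For a $\wedge$-step, let $C=B\vee V$, where $B$ is the entry used. Compute $t$ by first pulling out $V\vee U$. By (D2) this amounts to pulling out $U$ and then $V$, which is the claim.

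If $R$ is present, write $s=1_R\wedge r$. The previous case, naturality and (D1) give
$$d\,(1_R\wedge r)=d\,(1_R\wedge(r^-\vee1))(1_R\wedge d)=(s^-\vee1)\,d\,(1_R\wedge d)=(s^-\vee1)\,\pi_S.\qquad\square$$

Suppose two composites of steps use the same entries of a state and unite the blocks of these entries into one. To prove them equal, we may *delete all other entries*: drop the untouched blocks, then apply Lemma 1 repeatedly, with $\pi_T=1$. This remains valid if one composite is followed by an arrow acting on an entry it has created.

For example, a $\vee$-step between different blocks equals the $\wedge$-step followed by $m$ on the new entry. After deletion, both are $m_{A,B}$.

**Lemma 2 (interchange).** *If two steps use four distinct entries and are allowed in both orders, then both orders give the same arrow.*

*Proof.* If one step lies within a block from the start, it is only a rebracketing, and naturality applies. Otherwise each step joins two blocks.

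If the two pairs of blocks are disjoint, use bifunctoriality. If they coincide, both steps must be $\vee$-steps, and both orders give $m$ on these two blocks.

If the pairs share exactly one block, delete the other entries. The state becomes $A\wedge(B\vee C)\wedge D$, with steps on $A,B$ and on $C,D$. For two $\wedge$-steps the claim is (D3). The other cases follow by applying $m$ to one or both new entries and using naturality. $\square$

Let $K$ be a state whose entries are literals, and let $F$ be a formula of $\mathbf{PN}$. View $F$ as a tree with literals as *leaves* and binary connectives as *nodes*. Fix a *linking* of $K$ to $F$, meaning a literal-preserving bijection from the entries of $K$ to the leaves of $F$.

A list of distinct nodes, in which each node is preceded by all other nodes of its subformula, prescribes a sequence of steps from $K$. Call the list a *run* if all these steps are allowed. Its *value* is their composite. A *schedule* is a run $\sigma$ containing every node. Its value is an arrow $[\sigma]:K\to F$ whose graph is the linking.

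Whether or not its steps are allowed, the state reached by a list depends only on its set of nodes. Moreover:

**(Monotonicity)** A smaller set of nodes gives a finer partition of the leaves into blocks.

A reordering of a run that keeps children before parents is a run as soon as its $\wedge$-steps join different blocks. With mix this is the definition. Without mix, count. Both lists reduce the number of blocks by the same amount, which in the given run is the number of $\wedge$-nodes. So no $\vee$-step of the reordering joins different blocks.

**Lemma 3 (order is irrelevant).**

*(a) All schedules of a linking have the same value.*

*(b) A schedule remains a schedule if a $\vee$-node is moved later but not past its parent, or a $\wedge$-node is moved earlier but not past a child.*

*Proof.* (a) We show by induction on length that two runs $\sigma,\rho$ with the same set of nodes have the same value. Let $v$ be the last node of $\sigma$. Move $v$ to the end of $\rho$, one place at a time.

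In each intermediate list, $v$ is preceded by a subset of its predecessors in $\sigma$. Every other node is preceded by a subset of its predecessors in $\rho$. By monotonicity, every $\wedge$-step still joins different blocks, so each list is a run. By Lemma 2 the value never changes. Now remove $v$ from both runs and apply the induction hypothesis.

(b) The first assertion follows from monotonicity. For the second, exchange a $\wedge$-node $v$ with the node $w$ just before it. By monotonicity $v$ still joins different blocks. If $w$ is a $\wedge$-node, it could fail only if $v$ joined the same two blocks as $w$. But then $v$ would not have been allowed after $w$. $\square$

Call $b^{\pm1},c,d,m$ the *structural generators*.

**Lemma 4.** *Let $\sigma$ be a schedule from $K$ to $F$, and let $g:F\to F'$ apply a structural generator $\gamma$ to a subformula of $F$. Then $g\,[\sigma]$ is the value of a schedule.*

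*Proof.* The source of $\gamma$ is built from two or three arguments $A,B,C$ by a node $v$ and, for $b^{\pm1}$ and $d$, a child $u$ of $v$. We first arrange that $u$ comes immediately before $v$. By Lemma 3(a) this does not change the value.

If $u$ is a $\vee$-node, move it later by Lemma 3(b). Otherwise $u$ and $v$ are both $\wedge$-nodes. Let $A$ be the other child of $v$. Just before $v$, the entries $A$ and $u$ lie in different blocks. The steps that formed the block of $A$ share no block with the other steps preceding $v$, so we may perform them first. Now $A$ is complete before $u$, and Lemma 3(b) lets us move $v$ to just after $u$.

Replace the one or two steps that build the source of $\gamma$ by those that build its target from the same arguments. We claim that the new steps are allowed, and that their composite is the old composite followed by $\gamma$. To check this, delete all entries except the arguments.

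- **$\gamma$ is $m$, or $b^{\pm1}$ or $c$ for $\wedge$.** The arguments lie in separate blocks. Both sides are $m$, or both are the canonical isomorphism.
- **$\gamma$ is $b^{\pm1}$ or $c$ for $\vee$.** With one block, both sides are canonical. With two or three blocks, which requires mix, use the symmetry and associativity of $m$.
- **$\gamma$ is $d_{A,B,C}$.** The block of $A$ contains neither $B$ nor $C$. If $B$ and $C$ share a block, both sides are $d$. If not, we have mix, and the claim is (M1).

The old and new steps unite the same blocks, so the remaining steps are still allowed. By naturality, $\gamma$ moves past those steps and becomes $g$. $\square$

## 4. Sources in conjunctive normal form

**Proposition 5.** *Let $K$ be a conjunction of disjunctions of literals, such that no two different conjuncts contain complementary literals. Two arrows $K\to F$ of $\mathbf{PN}$ with the same graph are equal.*

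*Proof.* Call an arrow *normal* if it has the form
$$K\xrightarrow{\ e\ }K\wedge L_1\wedge\dots\wedge L_n\xrightarrow{[\sigma]}F\qquad(n\ge0).$$
Here $L_i=\neg p_i\vee p_i$, and $e$ inserts the $L_i$ by the points $\Delta^{p_i}$. The schedule $\sigma$ starts from the state whose blocks are the conjuncts of $K$ and the $L_i$. By (1), the order of the $L_i$ is immaterial.

The graph of a normal arrow shows which leaves of $F$ come from which leaves of $K$, and which pairs of leaves come from the blocks $L_i$. It therefore determines the $L_i$ and the linking, up to renumbering. By Lemma 3(a), normal arrows $K\to F$ with the same graph are equal. It remains to show that every arrow with source $K$ is normal.

By bifunctoriality, every arrow is a composite of generators applied to subformulas. By (P) and induction on the surrounding context, a $\Delta^p$ applied to a subformula equals $\Delta^p$ applied to the whole formula, followed by structural arrows. By (C), the dual statement holds for $\Sigma^p$.

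The identity $1_K$ is normal: list its $\vee$-nodes and then its $\wedge$-nodes. So it suffices to show that a normal arrow $[\sigma]e$ stays normal when followed by an arrow of one of three kinds.

**A structural generator applied to a subformula.** This is Lemma 4.

**An arrow $\Delta^p_F:F\to F\wedge L$.** Naturality gives $\Delta^p\,[\sigma]\,e=([\sigma]\wedge1_L)\,\Delta^p\,e$. Appending the two new nodes to $\sigma$ gives a schedule with value $[\sigma]\wedge1_L$.

**An arrow $\Sigma^p_F:N\vee F\to F$, where $N=p\wedge\neg p$.** By Lemma 3 we may assume that the node $N$ comes first in $\sigma$. It joins two different blocks containing complementary literals. By the hypothesis on $K$, one of these blocks is an $L_i$, say $L_n$. Write
$$K'=K\wedge L_1\wedge\dots\wedge L_{n-1}=R\wedge(U\vee a),\qquad L_n=\bar a\vee a',$$
where $a,\bar a$ are the leaves of $N$ and $a'$ is another occurrence of the literal $a$. Either of $R$ and $U$ may be absent.

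The first step is $1_R\wedge t$, and it leads to the state $S=R\wedge(U\vee N\vee a')$. Let $s$ be the composite of the following steps, up to but excluding the root of $N\vee F$. These steps do not use $N$, and they leave the two entries $N$ and $F$. Since $N$ is not alone in its block, these entries share a block, and the root step is the identity.

Delete $N$, and identify $S^-$ with $K'$ by putting $a'$ in place of $a$. Then $s^-:K'\to F$ is the value of a schedule, and
$$\begin{aligned}
\Sigma^p_F\,[\sigma]\,\Delta^p_{K'}
&=\Sigma^p_F\,(1_N\vee s^-)\,\pi_S\,(1_R\wedge t)\,\Delta^p_{K'}&&\text{by Lemma 1}\\
&=s^-\,\bigl(1_R\wedge(\Sigma^p_{U\vee a'}\;t\;\Delta^p_{U\vee a})\bigr)&&\text{by naturality, (C) and (P)}\\
&=s^-&&\text{by (2).}
\end{aligned}$$
Thus $\Sigma^p_F[\sigma]e$ is normal, with $L_n$ removed. $\square$

## 5. Arbitrary formulas

**Lemma 6.** *For every formula $P$ of $\mathbf{PN}$ there are a formula $P^*$ of $\mathbf{PN}$ and a duality between $P$ and $P^*$ in $\mathbf{PN}^\neg$ of the form*
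$$\eta^P=h\cdot\Delta^p,\qquad\varepsilon^P=\Sigma^p\cdot k,$$
*where $p$ is a letter and $h,k$ are atomic.*

*Proof.* We use induction on $P$. For a literal, take the generating duality or its reverse.

Given dualities $(\eta^i,\varepsilon^i)$ between $P_i$ and $Q_i$ for $i=1,2$, consider
$$\begin{aligned}
t&:(Q_1\vee P_1)\wedge(Q_2\vee P_2)\to(Q_1\vee Q_2)\vee(P_1\wedge P_2),\\
t'&:(P_1\wedge P_2)\wedge(Q_1\vee Q_2)\to(P_1\wedge Q_1)\vee(P_2\wedge Q_2),
\end{aligned}$$
and put
$$\eta=(t\,\eta^2_{Q_1\vee P_1})\cdot\eta^1,\qquad\varepsilon=\varepsilon^1\cdot(\varepsilon^2_{P_1\wedge Q_1}\,t').$$
These have the required form if the given dualities do.

We claim that they are a duality between $P_1\wedge P_2$ and $Q_1\vee Q_2$. By the universal property of $\mathbf{PN}$, it suffices to check the two zigzag equations for the generating dualities of $\mathbf{PN}$ on two distinct letters $p_1,p_2$. There the zigzags are endomorphisms of $p_1\wedge p_2$ and $\neg p_1\vee\neg p_2$. Each letter occurs once in each of these formulas, so the graphs are identities. By Proposition 5, so are the zigzags.

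For $P_1\vee P_2$, apply this construction to the reversed dualities and reverse the result. $\square$

**Lemma 7 (uniqueness of duals).** *Let $(\eta,\varepsilon)$ be a duality between $P$ and $Q$, and $(\eta',\varepsilon')$ one between $P'$ and $Q'$. For every isomorphism $i:P\to P'$ there is an isomorphism $j:Q\to Q'$ with*
$$(j\vee i)\cdot\eta=\eta',\qquad\varepsilon'\cdot(i\wedge j)=\varepsilon.$$

*Proof.* By naturality we can transport the first duality along $i$, so assume $P=P'$ and $i=1$. Put $j=z_Q(\varepsilon,\eta')$. Consider the composite
$$X\to X\wedge(P\vee Q)\wedge(P\vee Q')\xrightarrow{1\wedge t}X\wedge\bigl(P\vee(Q\wedge P)\vee Q'\bigr)\xrightarrow{1\wedge\varepsilon}X\wedge(P\vee Q'),$$
whose first arrow inserts $\eta$ and $\eta'$, in either order by (1).

If $\eta$ is inserted first, (P) and (2) show that the composite is $(1\vee j)\cdot\eta$. If $\eta'$ is inserted first, they show that it is $(z_P(\varepsilon,\eta)\vee1)\cdot\eta'=\eta'$. This proves the first equation.

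The second equation is its dual. Reverse the arrows, exchange $\wedge$ with $\vee$, and exchange the two dualities. This preserves the axioms and the definition of $j$.

Finally put $j'=z_{Q'}(\varepsilon',\eta)$. By (3) and the first equation, $jj'=z_{Q'}(\varepsilon',\eta')=1$. Symmetrically, $j'j=1$. $\square$

**Proof of the Theorem.** For each formula $A$, define a formula $\hat A$ of $\mathbf{PN}$ and an isomorphism $i_A:A\to\hat A$ recursively:

- $i_p=1_p$ for a letter $p$;
- $i_{A\,\xi\,B}=i_A\,\xi\,i_B$ for $\xi\in\{\wedge,\vee\}$;
- $i_{\neg A}:\neg A\to\hat A^{\,*}$ is given by Lemma 7, applied to $i_A$ and the dualities $(\Delta^A,\Sigma^A)$ and $(\eta^{\hat A},\varepsilon^{\hat A})$.

For $f:A\to B$ put $\hat f=i_B\,f\,i_A^{-1}$. This operation preserves identities, composition, $\wedge$ and $\vee$. By naturality it sends structural generators to structural generators. By naturality and Lemma 7 it sends $\Delta^A_X$ to $\eta^{\hat A}_{\hat X}$ and $\Sigma^A_X$ to $\varepsilon^{\hat A}_{\hat X}$, which are atomic by Lemma 6. Hence every $\hat f$ is atomic.

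Now let $f,g:A\to B$ have the same graph. Then so do $\hat f$ and $\hat g$. Put $P=\hat A$ and write $\eta^P=h\cdot\Delta^p$ as in Lemma 6. The atomic arrows
$$(1\vee\hat f)\,h,\ \ (1\vee\hat g)\,h:\ \neg p\vee p\to P^*\vee\hat B$$
have the same graph, and their source has a single conjunct. By Proposition 5 they are equal. Therefore $(1\vee\hat f)\cdot\eta^P=(1\vee\hat g)\cdot\eta^P$, and (3) gives
$$\hat f=z_P\bigl(\varepsilon^P,(1\vee\hat f)\cdot\eta^P\bigr)=z_P\bigl(\varepsilon^P,(1\vee\hat g)\cdot\eta^P\bigr)=\hat g.$$
Since $i_A$ and $i_B$ are isomorphisms, $f=g$. $\blacksquare$
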